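# Single isolated photon production in the complete NLO approximation of the Parton Reggeization Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard scattering coefficient for the hadroproduction of one isolated photon is obtained at complete next-to-leading order (NLO) in the Parton Reggeization Approach, with both initial partons off shell. Earlier calculations kept only the tree-level corrections (NLO$^\star$) and needed an infrared cutoff. We add the one-loop correction to $Q\bar Q\to\gamma$, reduce the amplitudes for $Q\bar Q\to\gamma g$ and $QR\to\gamma q$ to short closed forms, and subtract the real and virtual double counting with the unintegrated PDFs. The cross section is shown to be finite in four dimensions and free of logarithms of small parton virtualities. At order $\alpha\alpha_S$ it equals the collinear result for all photon kinematics. The subtracted annihilation correction, previously reported to be small, is in general not small.

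## I. Introduction

Isolated photons at large transverse momentum probe the quark and gluon content of the proton and are precisely measured at the LHC [1]. High-energy factorization [2] describes their production through unintegrated PDFs (uPDFs) and off-shell amplitudes. The Parton Reggeization Approach (PRA) takes these amplitudes from Lipatov's effective field theory (EFT) for Reggeized quarks $Q$ and gluons $R$ [3]. It is usually combined with the modified Kimber–Martin–Ryskin–Watt (mKMRW) uPDFs [4,5].

The leading-order (LO) subprocess $Q\bar Q\to\gamma$ was studied in Ref. [6]. Chernyshev and Saleev [7] added the tree-level corrections and a subtraction of their double counting with the uPDFs. They later took both partons of the subtraction term off shell and added a rapidity condition against oversubtraction [8]. Neither calculation contains loops, and $Q\bar Q\to\gamma g$ is regulated by a cut on the gluon transverse momentum, 2 GeV in Ref. [7] and 1 GeV in Ref. [8]. On the basis of Ref. [7], recent phenomenology keeps only $QR\to\gamma q$ [9].

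Complete NLO coefficients are known for central jets [10] and for several processes with one off-shell gluon [11–13]. For Reggeized quarks, one-loop vertices and the real corrections to deep inelastic scattering were considered in Ref. [14]. The one-loop $Q\bar Qg$ vertex was computed in Ref. [15], and its abelian part should contain the photon vertex. We derive the photon vertex independently in the form we need. The new result is the complete finite cross section and its properties. To our knowledge no such result exists for a process with two Reggeized quarks.

Section II gives the Feynman rules and defines the uPDF at NLO. The real and virtual corrections are computed and combined in Sec. III. Section IV proves finiteness and derives the collinear limit, and Sec. V concludes.

## II. Parton Reggeization approach

We write $a^\pm=(a,n_\pm)$ with $(n_+,n_-)=2$. Boldface denotes the complex transverse component ${\bf a}=a^1+ia^2$, so that $a^2=a^+a^--|{\bf a}|^2$. The Reggeons have $q_1^-=q_2^+=0$ and $t_i=|{\bf q}_i|^2$. The photon has momentum $k$, rapidity $y$ and $p_T=|{\bf k}|$. We set $x_\pm=p_Te^{\pm y}/\sqrt S$ and $\bar\alpha=\alpha_SC_F/2\pi$. As in Ref. [7], the factorization into two uPDFs and one central cluster is taken as given.

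### A. Feynman rules and the LO cross section

Our amplitudes contain one gluon color matrix or one closed color factor $C_F$, so the EFT rules [3] are abelian. They describe a quark line that enters with momentum $q_1$ at a Wilson line $W_1$ and leaves with momentum $p=-q_2$ at a Wilson line $W_2$ (see also Ref. [16]). For fixed chirality the propagator and the vertex are

$$
S(a)=\frac1{a^2}\begin{pmatrix}a^+&\bar{\bf a}\\ {\bf a}&a^-\end{pmatrix},\qquad
\hat e=\begin{pmatrix}e^-&-\bar{\bf e}\\ -{\bf e}&e^+\end{pmatrix}. \tag{1}
$$

A boson of momentum $a$ and polarization $e$ is emitted by the quark with the vertex $\hat e$, by $W_1$ with the factor $-e^-/a^-$, or by $W_2$ with the factor $e^+/a^+$. The amplitude $G$ is the $(1,2)$ entry of the sum of diagrams. For one photon,

$$
G=\Big[S(p)\,\hat e\,S(q_1)-\frac{e^-}{k^-}S(p)+\frac{e^+}{k^+}S(q_1)\Big]_{12}, \tag{2}
$$

which is the Fadin–Sherman vertex [17] between two propagators.

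We take the two helicities $A$ and $B$ in the gauges $e_A^+=0$ and $e_B^-=0$, and divide the polarization vectors by $\sqrt2$:

$$
\hat e_A=\begin{pmatrix}{\bf a}/a^+&-1\\0&0\end{pmatrix},\qquad
\hat e_B=\begin{pmatrix}0&-1\\0&{\bf a}/a^-\end{pmatrix}. \tag{3}
$$

Then $e_A^-/a^-=e_B^+/a^+=1/\bar{\bf a}$, and

$$
\begin{aligned}
(1,0)\,S(p)\,\hat e_A&=0, &\quad \big[\hat e_AS(q_1)-1/\bar{\bf a}\big](0,1)^T&=-(a^-/{\bf q}_1,\,1)^T/\bar{\bf a},\\
\hat e_B\,S(q_1)\,(0,1)^T&=0, &\quad (1,0)\big[S(p)\hat e_B+1/\bar{\bf a}\big]&=(1,\,a^+/{\bf q}_2)/\bar{\bf a}.
\end{aligned} \tag{4}
$$

The averaged squared amplitude is

$$\overline{|{\cal A}|^2}=\frac{4\pi\alpha e_q^2}{2N_c}\,q_1^+q_2^-\,t_1t_2\sum|G|^2,$$

times a factor 2 for each boson and $g^2C_F$ for a gluon. The spectrum $d\sigma/dy\,d^2k_T$ is the integral of $\Phi\,\Phi\,\overline{|{\cal A}|^2}/(q_1^+q_2^-)^2$ over $d^2q_1/\pi$. An additional parton $l$ is integrated with the measure $dy_l\,d^2l/16\pi^3$.

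Equation (2) gives $G_A=-1/(\bar{\bf k}{\bf q}_2)$ and $G_B=-1/(\bar{\bf k}{\bf q}_1)$. Hence [6]

$$
\frac{d\sigma^{\rm LO}}{dy\,d^2k_T}=\sum_q\sigma_q\int\frac{d^2q_1}{\pi}(t_1+t_2)\,\Phi_q(x_+,{\bf q}_1)\,\Phi_{\bar q}(x_-,{\bf k}-{\bf q}_1),\qquad
\sigma_q=\frac{4\pi\alpha e_q^2}{N_c\,p_T^4}. \tag{5}
$$

The sum runs over quarks and antiquarks.

### B. Real emission in the uPDF

A parton $l$ belongs to the uPDF if its rapidity exceeds $\ln(q^+/\mu)$, where $q$ is the momentum of the Reggeized quark after the emission. Equivalently, the momentum fraction of this quark obeys $z<\Delta=\mu/(\mu+|{\bf l}|)$. Put $t=|{\bf q}|^2$ and $\rho=q^+l^-=z|{\bf l}|^2/(1-z)$.

For gluon emission we evaluate Eq. (2) with final momentum $q$, keeping $q^+\neq0$. By Eq. (4), the two helicities multiply the parent propagator by $1/\bar{\bf l}$ and $-\xi/\bar{\bf l}$, with $\xi$ given below. One emission therefore adds to the uPDF the term

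$$
\begin{aligned}
K\otimes\Phi=\int dz\,\frac{d^2l}{\pi}\,\theta(\Delta-z)\Big[&\frac{\bar\alpha\,(1+|\xi|^2)}{(1-z)|{\bf l}|^2}\,\Phi_q\Big(\frac xz,{\bf q}+{\bf l}\Big)\\
&+\frac{\alpha_ST_F}{2\pi}\frac{\rho|Y|^2}{z(1-z)}\,\Phi_g\Big(\frac xz,{\bf q}+{\bf l}\Big)\Big],
\end{aligned} \tag{6}
$$

$$
\xi=1+\frac{{\bf l}\,\bar{\bf q}}{\rho+t},\qquad
Y=\frac1{|{\bf q}+{\bf l}|}\Big[\frac{\bf q}{\rho+t}+\frac{\bf l}{\rho+|{\bf l}|^2}\Big]. \tag{7}
$$

Off-shell kernels of this kind were developed in Refs. [18,19]. The second term is the Catani–Hautmann kernel [18] before azimuthal averaging.

For an on-shell parent, $\xi=z$ and the azimuthal average of $\rho|Y|^2$ is $z(1-z)[z^2+(1-z)^2]/t$. Equation (6) then becomes the tree-level uPDF of Refs. [5,7],

$$
\Phi_q^{\rm tree}=\frac{\alpha_S}{2\pi t}\sum_j\int_x^\Delta dz\,P_{qj}(z)F_j(x/z),\qquad F_j=xf_j. \tag{8}
$$

### C. Virtual correction in the uPDF

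Loops are computed in $d=4-2\epsilon$ dimensions, in Feynman gauge. We define

$$
\int_\ell=g^2C_F\mu_0^{2\epsilon}\int\frac{d^d\ell}{i(2\pi)^d\,\ell^2},\qquad a=\frac{\bar\alpha}2,\qquad B=\frac1{\epsilon(1-2\epsilon)},\qquad \zeta_2=\frac{\pi^2}6,
$$

$$
a_t=a\Big(\frac{4\pi\mu_0^2}{t}\Big)^\epsilon\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}.
$$

Rapidity divergences are regulated as in Ref. [20], by the eikonal denominators $D_-=\ell^-+\delta_1-i0$ and $D_+=\ell^+-\delta_2+i0$. The limit $\delta_i\to0$ is taken before $\epsilon\to0$. Reversing either $i0$ changes only a phase.

Two facts suffice after Feynman parametrization. First, since $n_\pm^2=0$, a factor that depends only on $\ell^-$, or only on $\ell^+$, may be evaluated at zero. Second, taking the residue in $\ell^+$ gives

$$
\int\frac{d^d\ell}{i(2\pi)^d}\frac{1}{(\ell^2-D)^2(\ell^-+b-i0)D_+}
=\frac{\Gamma(1+\epsilon)}{(4\pi)^{2-\epsilon}D^{1+\epsilon}}\Big[\ln\frac{D}{-b\delta_2}+\psi(1)-\psi(1+\epsilon)\Big]. \tag{9}
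$$

Consider the Reggeized quark propagator with momentum $P$, where $P^+=0$ and $P^2=-t$. The gluon can join quark–quark, $W_1$–quark, quark–$W_2$ or $W_1$–$W_2$. In this order, the relative correction is

$$
\Pi=\int_\ell\frac1{(P-\ell)^2}\Big[-(1-\epsilon)-\frac{2(P-\ell)^-}{D_-}+\frac{2\ell^+}{D_+}-\frac{2t\,(1-\bar{\boldsymbol\ell}/\bar{\bf P})}{D_+D_-}\Big]. \tag{10}
$$

Shift $\ell\to\ell+\lambda P$, with $\lambda$ the Feynman parameter.

- The first term gives $-(1-\epsilon)Ba_t$, and the third vanishes.
- The second vanishes for $P^-=0$ and gives $(2/\epsilon^2+2B)a_t$ otherwise.
- The fourth follows from Eq. (9) with $D=\lambda(1-\lambda)t$ and $b=\delta_1+\lambda P^-$.

For $P^-=0$ and $P^-=-k^-$ we obtain, up to ${\cal O}(\epsilon)$,

$$
\Pi_0(t)=a_t\Big[\frac2{\epsilon^2}+\frac2\epsilon\ln\frac{t}{-\delta_1\delta_2}+2\zeta_2-(1-\epsilon)B\Big], \tag{11}
$$

$$
\Pi_k(t)=a_t\Big[\frac2{\epsilon^2}+\frac2\epsilon\ln\frac{t}{k^-\delta_2}+(1+\epsilon)B\Big]. \tag{12}
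$$

The coefficient of the logarithm is the quark Regge trajectory $\omega(t)=2a_t/\epsilon$.

Following Refs. [11,21], we assign half of the self-energy to the uPDF, down to the same rapidity $\ln(q^+/\mu)$. For the first proton this is

$$Z_+=\tfrac12\,{\rm Re}\,\Pi_0\quad\text{with}\quad \delta_1\delta_2\to(\delta_1q^+/\mu)^2 .$$

For the second proton, $Z_-$ has $(\delta_2q^-/\mu)^2$ instead. We also include the Sudakov factor, whose logarithmic terms in the mKMRW model are $\exp(-\bar\alpha U)$ [5], with

$$
U(t)=\theta(\mu^2-t)\Big[\frac12\ln^2\frac{\mu^2}t-\frac32\ln\frac{\mu^2}t\Big]. \tag{13}
$$

Let $\phi$ be the bare Reggeon flux. The NLO uPDF is defined by

$$
\Phi_q=\big(1+2Z_\pm-\bar\alpha U\big)\phi_q+K\otimes\phi. \tag{14}
$$

This definition does not depend on the hard process, and $\phi$ will drop out of the final formula.

We now differentiate Eq. (14) in $\mu$. Writing $\omega(t)$ as $-\bar\alpha\int d^{2-2\epsilon}l\,\theta(t-|{\bf l}|^2)/\pi|{\bf l}|^2$ gives a finite evolution equation:

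$$
\begin{aligned}
\frac{d\Phi_q(x,{\bf q})}{d\ln\mu}={}&\bar\alpha\int\frac{d^2l}{\pi|{\bf l}|^2}\Big[\Delta(1+|\xi|^2)\,\Phi_q\Big(\frac x\Delta,{\bf q}+{\bf l}\Big)-2\theta(M^2-|{\bf l}|^2)\,\Phi_q(x,{\bf q})\Big]\\
&+3\bar\alpha\,\theta(\mu^2-t)\,\Phi_q(x,{\bf q})+\frac{\alpha_ST_F}{2\pi}\int\frac{d^2l}\pi\,\rho|Y|^2\,\Phi_g\Big(\frac x\Delta,{\bf q}+{\bf l}\Big).
\end{aligned} \tag{15}
$$

Here $\rho=\mu|{\bf l}|$ and $M^2=\max(t,\mu^2)$.

## III. Direct photon production in the PRA

At order $\alpha\alpha_S$ we need $Q\bar Q\to\gamma g$, $QR\to\gamma q$ and the one-loop correction to $Q\bar Q\to\gamma$. The loop-induced subprocess $RR\to\gamma$ vanishes by Furry's theorem.

For the real corrections, ${\bf q}_1+{\bf q}_2={\bf k}+{\bf l}$, and we define

$$
\begin{gathered}
\eta=y_l-y,\qquad z_\pm=\frac{k^\pm}{k^\pm+l^\pm},\qquad \rho_\pm=k^\pm l^\mp=p_T|{\bf l}|e^{\mp\eta},\\
{\bf r}_+={\bf q}_1-{\bf l},\qquad {\bf r}_-={\bf q}_2-{\bf l},\qquad \tau_\pm=\rho_\pm+|{\bf r}_\pm|^2 .
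\end{gathered} \tag{16}
$$

Note that ${\bf q}_1{\bf q}_2={\bf r}_+{\bf r}_-+{\bf k}{\bf l}$.

### A. The subprocess $Q\bar Q\to\gamma g$

For equal helicities, Eq. (4) leaves only emission from a Wilson line. Thus $|G_{AA}|=1/|{\bf k}{\bf l}{\bf q}_2|$ and $|G_{BB}|=1/|{\bf k}{\bf l}{\bf q}_1|$.

For a photon $A$ and a gluon $B$, the four surviving diagrams combine into one product:

$$
G_{AB}=-\frac{(1,\,l^+/{\bf q}_2)\,S(q_1-k)\,(k^-/{\bf q}_1,\,1)^T}{\bar{\bf k}\,\bar{\bf l}}
=-\frac{E_+}{\bar{\bf k}\,\bar{\bf l}\,{\bf q}_1{\bf q}_2},\qquad
E_\pm={\bf r}_\pm+\frac{{\bf k}\,{\bf l}\,\bar{\bf r}_\mp}{\tau_\mp}. \tag{17}
$$

The amplitude $G_{BA}$ contains $E_-$ in the same way. Therefore

$$
\overline{|{\cal A}|^2}=\frac{8\pi\alpha e_q^2g^2C_F}{N_c}\,\frac{q_1^+q_2^-}{p_T^2|{\bf l}|^2}\,W_g,\qquad
W_g=t_1+t_2+|E_+|^2+|E_-|^2. \tag{18}
$$

Up to couplings, this is the diphoton matrix element in Eq. (6) of Ref. [22]. As a check, take ${\bf k}=1$, ${\bf l}=2i$, $k^\pm=l^+=1$ and ${\bf q}_1=1+i$. Both expressions give $W_g=41/9$.

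For ${\bf l}\to0$ we have $W_g\to2(t_1+t_2)$. The soft divergence is thus present at all virtualities, and no behavior of the uPDF at small $t_i$ can remove it.

### B. The subprocess $QR\to\gamma q$

The Reggeized gluon has polarization $q_2^-n_+/(2\sqrt{t_2})$ and couples to the quark and to $W_1$. With the spinor $\bar u=(l^+,\bar{\bf l})/\sqrt{l^+}$,

$$
G=\bar u\Big\{\hat e\,S(k+l)\Big[\hat n_+S(q_1)+\frac2{q_2^-}\Big]+\hat n_+S(q_1-k)\Big[\hat e\,S(q_1)-\frac{e^-}{k^-}\Big]-\frac{2e^-}{k^-q_2^-}\Big\}(0,1)^T. \tag{19}
$$

Put $\Omega={\bf k}l^+-{\bf l}k^+$ and $\tau_0=\rho_-+|{\bf l}|^2=l^+q_2^-$. Then $\hat s=(k+l)^2=|\Omega|^2/(k^+l^+)$.

For helicity $B$ only the first term of Eq. (19) survives, and $|G_B|^2=4t_2/(t_1k^-\hat s)$. For helicity $A$ the three terms give

$$
\begin{aligned}
\frac{G_A}{2\sqrt{l^+}}&=\frac{\bar{\bf l}/q_2^--l^+/{\bf q}_1}{\bar\Omega}+\frac{\rho_-/{\bf q}_1-\bar{\bf r}_-}{\bar{\bf k}\,\tau_-}-\frac{\bar{\bf l}}{\bar{\bf k}\,\tau_0}\\
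&=-\frac{|{\bf q}_2|}{\bar{\bf k}\,{\bf q}_1}\big({\bf k}\bar Y+X\big),\qquad
X=\frac{{\bf q}_2}{|{\bf q}_2|}\frac{\bar{\bf l}^{\,2}k^+}{\tau_0\bar\Omega}.
\end{aligned} \tag{20}
$$

Here $Y$ is the function (7) at ${\bf q}={\bf r}_-$ and $\rho=\rho_-$. The color average is $1/2N_c$, so

$$
\overline{|{\cal A}|^2}=\frac{4\pi\alpha e_q^2g^2}{N_c}\,\frac{q_1^+(q_2^-)^2}{p_T^2\,k^-}\,W_q,\qquad
W_q=\frac{p_T^2}{\hat s}+\rho_-\big|{\bf k}\bar Y+X\big|^2. \tag{21}
$$

### C. The one-loop vertex

We compute helicity $A$ and divide every contribution by the tree amplitude $1/(\bar{\bf k}{\bf p})$.

Photon emission from $W_1$ gives $\Pi_k(t_2)$, and emission from $W_2$ vanishes. For emission from the quark, Eq. (4) removes every diagram in which the photon vertex is followed by $S(p)$. In the remaining four diagrams the gluon spans the photon vertex. They have the denominators $(q_1-\ell)^2(p-\ell)^2$.

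Combine these two denominators with a parameter $\beta$, and define

$$
P=q_1-\beta k,\qquad T=-P^2=(1-\beta)t_1+\beta t_2,
$$

$$
L_0=\int_0^1\frac{d\beta}T=\frac{\ln(t_1/t_2)}{t_1-t_2},\qquad L_1=\int_0^1\frac{(1-\beta)\,d\beta}{T}.
$$

Combine the result with $\ell^2$ using a parameter $\lambda$, and shift $\ell\to\ell+\lambda P$. A numerator $N$ that is independent of $\ell$ then contributes $-a\int d\beta\,d\lambda\,N/[(1-\lambda)T]$.

In the two diagrams ending on $W_2$, the first row of $S(p-\ell)\hat e_A$ is proportional to $\ell^+$, which cancels $D_+$. No integral with two eikonal denominators is left, apart from one term discussed below.

*Quark–quark and quark–$W_2$.* The ultraviolet part of the quark–quark diagram is proportional to the vanishing tree-level quark diagram. The two numerators are

$$-2(1-\lambda)({\bf p}-\lambda{\bf P})\,\frac{\bar{\bf k}{\bf p}}{{\bf q}_1}\qquad\text{and}\qquad 2(1-\lambda)\,\frac{\bar{\bf k}{\bf p}^2}{{\bf q}_1}.$$

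Together they give

$$
I_1=a\,\frac{\bar{\bf k}{\bf q}_2}{{\bf q}_1}\big({\bf k}L_1-{\bf q}_2L_0\big). \tag{22}
$$

*$W_1$–quark and $W_1$–$W_2$.* With $b=q_1-\ell$, the two numerators add to

$$-\frac{2\bar{\bf k}}{D_-}\Big[\boldsymbol\ell\Big(\frac{{\bf k}\bar{\bf b}}{k^+}-b^-\Big)-\frac{\bf k}{k^+}\,\ell_\epsilon^2\Big].$$

Here $\ell_\epsilon^2$ is the Euclidean square of the extra-dimensional components, and this term comes from the $W_1$–quark diagram. The corresponding $W_1$–$W_2$ term retains $1/(D_+D_-)$. It is $\epsilon$ times a convergent six-dimensional integral and can be dropped.

After the shift, the numerator becomes

$$-\frac{2k^-\big[\lambda(1-\lambda){\bf P}\bar{\bf q}_1-\ell_\perp^2\big]}{\delta_1-\lambda\beta k^--i0},$$

where $\ell_\perp$ has $d-2$ components. The loop integral gives

$$
I_2=2a\,\Gamma(1+\epsilon)\int_0^1\!d\beta\,d\lambda\,\Big[\frac{4\pi\mu_0^2}{\lambda(1-\lambda)T}\Big]^\epsilon\,
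\frac{(1-\epsilon)/\epsilon-{\bf P}\bar{\bf q}_1/T}{\beta-\delta_1/(\lambda k^-)+i0}. \tag{23}
$$

We subtract and add back the integrand with its numerator and $T$ evaluated at $\beta=0$. Using $T-{\bf P}\bar{\bf q}_1=\beta\,\bar{\bf k}{\bf q}_2$, we find

$$
I_2=a_{t_1}\Big[\frac2\epsilon\ln\frac{k^-}{-\delta_1}+2\zeta_2-2B\Big]+2a\,{\rm Li}_2\Big(1-\frac{t_2}{t_1}\Big)+2a\,\bar{\bf k}{\bf q}_2L_0. \tag{24}
$$

The part not contained in the uPDFs is $v_A=\Pi_k(t_2)+I_1+I_2-Z_+-Z_-$. We omit the phase from $\ln(-\delta_1)$, which does not interfere with the tree amplitude.

At $\mu=p_T$ the regulators cancel. The singular terms combine into $f(t_2)-f(t_1)$, where

$$f(t)=a_t\Big[\frac1{\epsilon^2}+\frac1\epsilon\ln\frac t{p_T^2}-\zeta_2+\frac{3+\epsilon}2B\Big].$$

The poles of $f$ do not depend on $t$, so the difference is finite:

$$
\frac{v_A}a=\frac12\ln\frac{t_1}{t_2}\Big[\ln\frac{t_1t_2}{p_T^4}+3\Big]+2\,{\rm Li}_2\Big(1-\frac{t_2}{t_1}\Big)
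+\bar{\bf k}{\bf q}_2\Big(2-\frac{{\bf q}_2}{{\bf q}_1}\Big)L_0+p_T^2\,\frac{{\bf q}_2}{{\bf q}_1}L_1. \tag{25}
$$

Reading the fermion line backwards gives $v_B=v_A({\bf q}_1\leftrightarrow{\bf q}_2)$.

The two helicities have the tree-level weights $t_1$ and $t_2$. The cross section therefore acquires the relative correction $\bar\alpha V$, with

$$V=\frac{{\rm Re}\,(t_1v_A+t_2v_B)}{a\,(t_1+t_2)}.$$

We simplify it using $2\,{\rm Re}\,(\bar{\bf q}_1{\bf q}_2)=p_T^2-t_1-t_2$ and $L_1(t_1,t_2)+L_1(t_2,t_1)=L_0$. The result is

$$
\begin{aligned}
(t_1+t_2)V={}&\frac{t_1-t_2}2\ln\frac{t_1}{t_2}\ln\frac{t_1t_2}{p_T^4}
+2t_1{\rm Li}_2\Big(1-\frac{t_2}{t_1}\Big)+2t_2{\rm Li}_2\Big(1-\frac{t_1}{t_2}\Big)\\
&+\frac{p_T^2}2\,\big(4t_1+4t_2-p_T^2\big)\frac{\ln(t_1/t_2)}{t_1-t_2}.
\end{aligned} \tag{26}
$$

Three limits check this expression.

1. For ${\bf k}\to0$, $v_A$ vanishes, as the soft-photon theorem requires.
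2. For ${\bf q}_1\to0$, the logarithms in the $1/{\bf q}_1$ term cancel and $v_A\simeq-a\,{\bf k}/{\bf q}_1$. The helicity-flip amplitude is then $a$ times the leading one in modulus. This agrees with the on-shell vertex in Eqs. (48) and (49) of Ref. [15].
3. For $t_2\to0$,

$$
V\to-\frac12\ln^2\frac{p_T^2}{t_2}+\frac32\ln\frac{p_T^2}{t_2}+\frac{\pi^2}3=-U(t_2)+\frac{\pi^2}3. \tag{27}
$$

Thus the one-loop vertex reproduces both logarithms of the mKMRW Sudakov factor.

### D. Subtraction of double counting

We invert Eq. (14) to first order and express the bare fluxes in Eq. (5) through $\Phi$. This generates all subtraction terms. At $\mu=p_T$ the condition $z_\pm<\Delta$ becomes $\pm\eta>0$, and the complete NLO cross section is

$$
\boxed{\begin{aligned}
\frac{d\sigma}{dy\,d^2k_T}={}&\sum_q\sigma_q\int\frac{d^2q_1}\pi\,(t_1+t_2)\,\Phi_q(x_+,{\bf q}_1)\,\Phi_{\bar q}(x_-,{\bf k}-{\bf q}_1)\Big\{1+\bar\alpha\big[V+U(t_1)+U(t_2)\big]\Big\}\\
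&+\sum_q\sigma_q\int\frac{d^2q_1}\pi\frac{d^2l}\pi\,d\eta\,\Big\{\bar\alpha\,\frac{R_g-S_+-S_-}{|{\bf l}|^2}+\frac{\alpha_ST_F}{2\pi}\big[R_q-S_q+(+\leftrightarrow-)\big]\Big\}.
\end{aligned}} \tag{28}
$$

In the second line ${\bf q}_2={\bf k}+{\bf l}-{\bf q}_1$, and

$$
\begin{aligned}
R_g&=\Theta\,z_+z_-W_g\;\Phi_q(x_+/z_+,{\bf q}_1)\,\Phi_{\bar q}(x_-/z_-,{\bf q}_2),\\
S_+&=\theta(\eta)\,z_+W_+\;\Phi_q(x_+/z_+,{\bf q}_1)\,\Phi_{\bar q}(x_-,{\bf q}_2),\qquad W_+=(1+|\xi|^2)(|{\bf r}_+|^2+t_2),\\
R_q&=\Theta\,z_+W_q\;\Phi_q(x_+/z_+,{\bf q}_1)\,\Phi_g(x_-/z_-,{\bf q}_2),\\
S_q&=\theta(-\eta)\,\rho_-|Y|^2\,(t_1+|{\bf r}_-|^2)\;\Phi_q(x_+,{\bf q}_1)\,\Phi_g(x_-/z_-,{\bf q}_2).
\end{aligned} \tag{29}
$$

Here $\xi=1+{\bf l}\,\bar{\bf r}_+/\tau_+$, and $\Theta$ is the isolation condition defined below. The symbol $(+\leftrightarrow-)$ exchanges the two beams, and $S_-$ is obtained from $S_+$ in the same way.

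For a scale $\mu\neq p_T$, the uPDFs of the LO term are expressed through $\Phi(\mu)$ with one iteration of Eq. (15).

## IV. Results

We use Frixione isolation [23]. Let $\varphi$ be the azimuthal angle between the parton and the photon, and put $r^2=\eta^2+\varphi^2$. Then $\Theta=0$ if

$$r<R^{\rm iso}\qquad\text{and}\qquad |{\bf l}|>E_T^{\rm iso}\Big(\frac{1-\cos r}{1-\cos R^{\rm iso}}\Big)^n,$$

with $n>0$, and $\Theta=1$ otherwise.

### A. Finiteness

Assume that the uPDFs vanish for $x\ge1$ and for $|{\bf q}|$ above some $q_{\max}$, as the mKMRW ones do. Assume also that they are Lipschitz continuous in $x$, with $|\Phi_i|+|x\partial_x\Phi_i|\le h({\bf q})$ for $x\ge\min x_\pm$. Put

$$H_1=\int d^2q\,h,\qquad H_\infty=\sup_{|{\bf q}|\ge p_T/4}h .$$

We prove the following statement.

*The NLO corrections in Eq. (28) converge absolutely and are bounded by $\alpha_SC\,H_1(H_1+H_\infty)$. The constant $C$ depends only on $p_T$, $x_\pm$, $q_{\max}$ and the isolation parameters.*

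The bound holds however strongly the uPDFs are peaked at ${\bf q}=0$. No logarithm of a small virtuality is therefore left in the coefficient.

**Virtual term.** By Eqs. (26) and (27), $V+U(t_1)+U(t_2)$ is bounded on the whole ${\bf q}_1$ plane. Since ${\bf q}_1+{\bf q}_2={\bf k}$, one of the $|{\bf q}_i|$ is at least $p_T/2$, and the bound follows.

**Reduction of the real terms.** The conditions $x_\pm/z_\pm<1$ restrict $\eta$ to an interval of length ${\cal O}(1+|\ln(|{\bf l}|/p_T)|)$. From $|{\bf r}_\mp|/\tau_\mp\le1/(2\sqrt{\rho_\mp})$ we get

$$
|E_\pm-{\bf r}_\pm|\le\tfrac12\sqrt{p_T|{\bf l}|}\;e^{\mp\eta/2}. \tag{30}
$$

Hence $E_\pm$ are bounded on this interval.

The bracket in the definition (7) of $Y$ has the numerator $\rho_-{\bf q}_2+{\bf r}_-{\bf l}\,\bar{\bf q}_2$. The Cauchy–Schwarz inequality then gives $|Y|^2\le1/(\tau_-\tau_0)$. Since $\rho_-/\tau_0=z_-$,

$$
\rho_-|Y|^2\le\frac{z_-}{\tau_-}\le\frac{1-z_-}{|{\bf l}|^2},\qquad
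|{\bf r}_-|\,\rho_-|Y|^2\le\frac1{4|{\bf l}|},\qquad
\rho_-|X|^2=\frac{(1-z_-)^2p_T^2}{\hat s}. \tag{31}
$$

For $|{\bf l}|\ge p_T/2$, isolation keeps $\hat s$ away from zero. All weights are then bounded, and this region contributes ${\cal O}(H_1^2)$.

For $|{\bf l}|<p_T/2$, one of the $|{\bf q}_i|$ exceeds $p_T/4$. It is therefore enough to bound the integrand by $h({\bf q}_1)h({\bf q}_2)$ times an integrable function of ${\bf l}$ and $\eta$ alone. We do this for each channel.

**Gluon emission.** By symmetry take $\eta>0$. Put $w=\rho_+/\tau_+\in[0,1]$. Direct substitution gives $\xi{\bf r}_+={\bf q}_1-w{\bf l}$ and $\xi{\bf q}_2=E_-+w{\bf l}$. Hence

$$
W_+=|{\bf q}_1-w{\bf l}|^2+t_2+|{\bf r}_+|^2+|E_-+w{\bf l}|^2. \tag{32}
$$

Compare this term by term with Eq. (18). By Eq. (30), $W_g-W_+={\cal O}(|{\bf l}|^{1/2})$, uniformly in ${\bf q}_1$, ${\bf q}_2$ and $\eta$.

Two other differences between $R_g$ and $S_+$ remain. Replacing $z_-\Phi_{\bar q}(x_-/z_-)$ by $\Phi_{\bar q}(x_-)$ costs ${\cal O}(|{\bf l}|)$, because $1/z_--1=|{\bf l}|e^{-\eta}/p_T$. The region where $\Theta=0$ has area ${\cal O}(|{\bf l}|^{1/n})$ in the $(\eta,\varphi)$ plane. All three differences are integrable with the measure $d\eta\,d^2l/|{\bf l}|^2$.

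**Quark emission.** By Eq. (31),

$$W_q=p_T^2\,\rho_-|Y|^2+{\cal O}\Big(\frac1{\hat s}\Big)+{\cal O}\Big(\frac1{|{\bf l}|\sqrt{\hat s}}\Big),\qquad \hat s=2p_T|{\bf l}|(\cosh\eta-\cos\varphi).$$

After the isolated integration over $\eta$ and $\varphi$, the last two terms are ${\cal O}(|{\bf l}|^{-1}|\ln|{\bf l}||)$ and ${\cal O}(|{\bf l}|^{-3/2})$. Both are integrable over $d^2l$.

For $\eta>0$ the first term is at most $p_Te^{-\eta}/|{\bf l}|$, which is integrable. For $\eta<0$ it combines with $S_q$ through

$$p_T^2-t_1-|{\bf r}_-|^2=2\,{\rm Re}\,(\bar{\bf q}_1{\bf r}_-).$$

The difference is ${\cal O}(1/|{\bf l}|)$ by the second inequality in Eq. (31). The factors $z_+\Phi_q(x_+/z_+)$ and $\Theta$ are treated as in the gluon case. This completes the proof.

Absolute convergence also justifies removing the dimensional and rapidity regulators from the real terms, as was done in Eq. (28).

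### B. Collinear limit

We expand Eq. (28) in $\alpha_S$, starting from $\Phi_i=\pi\delta^{(2)}({\bf q})F_i$ and using Eq. (8) at ${\bf q}\ne0$. The virtual term is then of order $\alpha\alpha_S^2$. The LO term is cancelled exactly by the subtractions, which were generated from the same kernel.

Only $R_g$ and $R_q$ remain. They are evaluated at ${\bf l}=-{\bf k}$, where $z_++z_-=1$ and

$$W_g=p_T^2(z_+^2+z_-^2),\qquad W_q=z_+z_-(1+z_-^2).$$

With $d\eta=dz_+/(z_+z_-)$ we obtain

$$
\begin{aligned}
\frac{d\sigma}{dy\,d^2k_T}=\sum_q\sigma_q\frac{\alpha_S}{2\pi}\int_0^1dz_+\Big\{&C_F(z_+^2+z_-^2)\,F_q\Big(\frac{x_+}{z_+}\Big)F_{\bar q}\Big(\frac{x_-}{z_-}\Big)\\
&+\Big[T_F\,z_+(1+z_-^2)\,F_q\Big(\frac{x_+}{z_+}\Big)F_g\Big(\frac{x_-}{z_-}\Big)+(+\leftrightarrow-)\Big]\Big\}.
\end{aligned} \tag{33}
$$

This is the full LO cross section of the collinear parton model. The equality holds for all $x_\pm$ and $\mu$, with no corrections in $p_T/\sqrt S$ at this order.

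### C. Size of the annihilation correction

In the $q\bar q$ channel at order $\alpha\alpha_S$, the LO term (5) equals

$$
\sigma_q\bar\alpha\int_0^\Delta dz\,\frac{1+z^2}{1-z}\Big[F_q\Big(\frac{x_+}z\Big)F_{\bar q}(x_-)+F_q(x_+)F_{\bar q}\Big(\frac{x_-}z\Big)\Big],\qquad \Delta=\frac\mu{\mu+p_T}. \tag{34}
$$

Any subtraction scheme with the correct collinear limit must turn this into the first line of Eq. (33). The subtracted $Q\bar Q\to\gamma g$ correction is therefore fixed at this order.

For constant $F$ and $x_\pm\to0$, the exact integral is $2/3$, while Eq. (34) gives $-4\ln(1-\Delta)-2\Delta-\Delta^2$. The correction relative to LO is then $-56\%$ at $\mu=p_T$, and $-21\%$ at the scale $\mu=p_T/2$ used in Ref. [7].

Moreover, Eq. (33) vanishes at the kinematic boundary $x_++x_-=1$. Equation (34) stays positive there whenever one of the $x_\pm$ is below $\Delta$, so the correction reaches $-100\%$. It cannot be neglected in this channel in general.

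The sign is the one needed to reduce the excess over data found in Ref. [7] at large $p_T$ and forward rapidity. Whether it accounts for that excess is a numerical question that we have not examined.

### D. Scope

Equation (28) is complete at NLO in the PRA counting, in which $Q\bar Q\to\gamma$ is the leading order. It does not contain all collinear terms of order $\alpha\alpha_S^2$, and it is restricted to smooth-cone isolation.

It requires uPDFs in the scheme (14). The mKMRW uPDFs share the limit (8) and the Sudakov logarithms (13), but they do not solve Eq. (15) exactly. They can be used in Eq. (28) with a model uncertainty of relative order $\alpha_S$. No comparison with data is made here.

## V. Conclusions

We have extended single isolated photon production in the PRA from NLO$^\star$ to complete NLO. The result, Eq. (28), is built from the closed expressions (18), (21) and (26). All subtractions follow from one process-independent definition of the uPDF, and no infrared cutoff is needed.

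The corrections are bounded uniformly in the initial virtualities. The one-loop vertex reproduces the Sudakov logarithms of the mKMRW model, and the collinear cross section is recovered exactly at order $\alpha\alpha_S$. These properties establish analytically the self-consistency of the PRA for this process. They also show that the subtracted annihilation correction must be kept.
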